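# Contextual Equivalence in the Lazy Lambda Calculus Has Canonical Trees, but No Computable Ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how far contextual equivalence in Abramsky's lazy lambda calculus can be represented by trees, a question raised in Problem 18 of the TLCA list. Two closed terms are equivalent iff they have the same *saturated tree*, which is a Nakajima tree with one extra number at each node. However, no tree representation is computable, even on β-normal forms: equivalence of two normal forms that differ by a single η-step is $\Pi^0_2$-complete. If top normal forms are observed instead, the problem is $\Pi^0_3$-complete.

The first result is proved by unfolding all η-variants of a term into one infinite tree and evaluating that tree. The second is proved by a translation that removes all redexes, in such a way that a distinguishing context must put them back.

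The results for the lazy calculus also hold for the call-by-need lambda calculus with letrec.

## 1. Introduction

### Motivation

Two programs are contextually equivalent if no context lets an observer tell them apart. This definition does not say what equivalent programs have in common. For the pure lambda calculus there are two classical answers. If head normal forms are observed, two terms are equivalent iff their Böhm trees agree up to possibly infinite η-expansion [Hyl76, Wad76]. If normal forms are observed, finite η-expansions take their place (see [DG01]). In both cases, by Böhm's theorem [Böh68], two β-normal forms are equivalent iff they are η-convertible.

Lazy languages stop evaluating at an abstraction, so the appropriate observable is the weak head normal form [Abr90]. The trees that belong to this evaluation are the Lévy–Longo trees. They are too fine, since $\lambda x.xx$ and $\lambda x.x(\lambda w.xw)$ are contextually equivalent [AO93, San94]. Trees modulo η are too coarse, since the argument $\Omega$ separates $\lambda x.x$ from $\lambda xw.xw$. Thus some η-expansions are visible and others are not. A related mismatch occurs between top normal forms and Berarducci trees [DSV03].

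Problem 18 of the TLCA list [TLCA], due to Dezani-Ciancaglini, asks for trees that represent contextual equivalences. To our knowledge it has remained open for these weak observables.

### Our Contribution

The problem does not fix a formal notion of representation. We answer it for the lazy calculus with and without a requirement of effectiveness.

First, canonical trees exist (Theorem 3.6). Take the Nakajima tree of a term and record at each node the largest number of abstractions that an equivalent term has there. The resulting tree determines the equivalence class. It carries the same information as the Lévy–Longo tree, except at nodes whose head variable has already occurred on the branch (Proposition 3.7).

Second, the non-constructive step in this definition cannot be removed. All the classical trees can be computed when the term is a normal form. We show that lazy equivalence of normal forms is $\Pi^0_2$-complete, and hence as hard as equivalence of arbitrary terms. For top normal forms the problem is $\Pi^0_3$-complete (Main Theorem 5.2). So neither equivalence has a tree representation that is computable on normal forms.

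The method resembles that of Schmidt-Schauß, Sabel and Machkasova [SSM15]. They compare two evaluation strategies by unfolding an expression into an infinite tree that preserves convergence for both. They also eliminate letrec by a translation along which contextual equivalence can be transferred. We use an infinite tree to compare all η-variants of a term at once, and a translation to eliminate β-redexes (Figure 1).

$$
L_{\mathit{need}}\ \xrightarrow{\ \tau\ }\ \text{lazy calculus}\ \xrightarrow{\ \mathrm{ST}\ }\ \text{saturated trees}
\qquad\qquad
F\ \longmapsto\ (A_F,B_F)
$$

*Figure 1. Overall structure. The maps $\tau$ and $\mathrm{ST}$ preserve and reflect equivalence. On the right, an arbitrary closed term is translated into a pair of normal forms.*

Redexes are easy to remove: replace each application $MN$ by $y\,M\,N$ for a variable $y$. The difficulty is that a context may substitute anything for $y$. We prevent this with the pair

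$$y\,(y\,T)\qquad\text{and}\qquad y\,(\lambda w.\,y\,T\,w).$$

The extra abstraction is visible only if the inner application diverges and is first called without arguments. The same term is substituted for both occurrences of $y$, and these two conditions force it to be the identity.

### Related Work

Lévy–Longo trees do characterize contextual equivalence once contexts are given more power, for example concurrency [San94], resource bounds [BL96] or probabilistic choice [DSA14]. Berarducci trees are treated in a similar way in [DSV03]. Other work refines the observation by counting the interactions between term and context [ALMV25, LMMV26]. We change neither the contexts nor the observation.

The pure lazy calculus has a fully abstract game model [AM95], which does not provide a decision procedure. The closest analogue of our second result is Loader's theorem that contextual equivalence in finitary PCF is undecidable [Loa01]. Our proof does not use it, since the pure calculus has neither ground types nor a conditional. Xiao and Sun [XS26] show that equality of the infinite trees of recursion schemes is undecidable. In our instances the trees are finite and given explicitly.

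Guarding applications by a variable is folklore. Our pair of terms elaborates the example $\lambda x.xx$ above. The machine of Section 3.2 is in the spirit of [Cur98], and Proposition 3.7 uses Böhm's technique of permutators.

### Outline

Section 2 fixes notions and recalls known results. Section 3 constructs the saturated trees. Section 4 defines the translation into normal forms and proves it correct. Section 5 derives the lower bounds and their consequences. Section 6 concludes.

## 2. Notions and Notations for Weak Head Evaluation

Terms are pure λ-terms up to α-equivalence, and *normal form* means β-normal form. We write $\vec R$ for a possibly empty list of terms and $|\vec R|$ for its length. We use $I=\lambda x.x$, $\Omega=(\lambda x.xx)(\lambda x.xx)$, $\mathbf t=\lambda uv.u$, $\mathbf f=\lambda uv.v$, the Church numerals $\underline n$, and a successor term $\mathrm{succ}$.

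**Definition 2.1.** A *step* is a reduction $(\lambda x.M)\,N\,\vec R\to M[N/x]\,\vec R$. Its *height* is $|\vec R|$. A step of height 0 is a *root step*. The *run* of $M$ is the maximal sequence of steps from $M$. The term $M$

- *converges* if its run ends in an abstraction,
- is *blocked* if its run ends in a term $x\,\vec R$,
- *diverges* if its run is infinite,
- is *mute* if its run has infinitely many root steps.

A *top normal form* is a variable, an abstraction, or an application whose function part does not β-reduce to an abstraction.

The first of the following facts is immediate. The others are standard consequences of confluence and standardization [Bar84, Ber96, KKSV97]. We often use them tacitly.

**Lemma 2.2.**

1. If $M\to M'$, then $\theta(M)\,\vec R\to\theta(M')\,\vec R$ for every substitution $\theta$, and the height grows by $|\vec R|$. So substitution preserves convergence and divergence, and appending arguments preserves divergence.
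2. β-convertible terms both converge, both diverge, or are both blocked with the same head variable and the same number of arguments.
3. A term is mute iff it does not β-reduce to a top normal form. Muteness is invariant under β-conversion.

**Definition 2.3 (Contextual equivalences).** Let $M,N$ be closed, and let $C$ range over contexts without free variables.

- $M\approx_w N$ iff for all $C$: $C[M]$ converges $\iff C[N]$ converges.
- $M\approx_t N$ iff for all $C$: $C[M]$ is mute $\iff C[N]$ is mute.

The relation $\approx_w$ is the equivalence of the lazy calculus. It has the following inductive characterization.

**Theorem 2.4 ([Abr90, AO93]).** $M\approx_w N$ iff for all lists $\vec R$ of closed terms, $M\vec R$ converges exactly when $N\vec R$ does.

## 3. Infinite Trees for Lazy Equivalence

We separate the Lévy–Longo tree of a term into a skeleton, which forgets η-expansions, and a numerical labelling. We then show that a test determines one run of the skeleton, and that the labels only decide where this run is cut off.

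### 3.1. Skeletons

The *order* $\mathrm{ord}(M)\in\mathbb N\cup\{\infty\}$ is the least $a$ such that $M\,x_1\ldots x_a$ does not converge, where the $x_j$ are distinct fresh variables. The term $M$ is *solvable*, that is, it has a head normal form, iff $a$ is finite and $M\,x_1\ldots x_a$ is blocked.

A *position* is a finite sequence of positive integers. For each position $p$ we reserve variables $x_{p,1},x_{p,2},\ldots$

**Definition 3.1.** For closed $M$, the *skeleton* $\mathrm{sk}(M)$ and the terms $M_p$ are defined recursively, starting with $M_\varepsilon=M$.

- If $M_p$ is unsolvable, then $p$ is a leaf with label $\bot$.
- Otherwise let $a=\mathrm{ord}(M_p)$, and let the run of $M_p\,x_{p,1}\ldots x_{p,a}$ end in $y\,N_1\ldots N_b$. Then $p$ has the label $(y,b-a)$, and $y$ is its *head*. The terms $M_{p1},M_{p2},\ldots$ are $N_1,\ldots,N_b,x_{p,a+1},x_{p,a+2},\ldots$

We write $\mathrm{ord}_M(p)$ for $\mathrm{ord}(M_p)$.

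The skeleton is the Nakajima tree [Nak75]. Together with $\mathrm{ord}_M$ it carries the same information as the Lévy–Longo tree. If $p$ has the label $(y,\delta)$ and $h\ge\mathrm{ord}_M(p)$, then

$$M_p\,x_{p,1}\ldots x_{p,h}\ \to^*\ y\,M_{p1}\ldots M_{p(h+\delta)}. \tag{1}$$

If $h>\mathrm{ord}_M(p)$, the last argument on the right is $x_{p,h}$.

We use the following classical theorem [Hyl76, Nak75, Wad76]: if $C[M]$ and $C[N]$ are both solvable or both unsolvable for every closed context $C$, then $M$ and $N$ have the same Nakajima tree.

**Lemma 3.2.** $M\approx_w N$ implies $\mathrm{sk}(M)=\mathrm{sk}(N)$.

*Proof.* Since $\approx_w$ is a congruence, it suffices to show that it preserves solvability of closed terms. If $X$ is unsolvable, then $X\vec R$ converges iff $|\vec R|<\mathrm{ord}(X)$. So convergence depends only on the length of $\vec R$.

If $X$ is solvable, then $X\,x_1\ldots x_a\to^* x_i\,N_1\ldots N_b$. Applied to $a$ copies of $\Omega$, the term $X$ diverges. Applied to $a$ copies of $\lambda v_1\ldots v_b.I$, it converges. Hence a solvable term is not equivalent to an unsolvable one. ∎

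### 3.2. Equivalence of Skeleton-Convergence and Convergence of Terms

**Definition 3.3.** Let $\sigma$ be a skeleton. A *$\sigma$-term* is a λ-term that may contain *closures* $(p,\rho)$ as constants. Here $p$ is a position of $\sigma$, and $\rho$ is a finite map from variables to closed $\sigma$-terms. The definition is inductive, so closures have finite nesting depth.

Closed $\sigma$-terms are evaluated by the steps of Definition 2.1 and one further rule. A term $(p,\rho)\,S_1\ldots S_h$ is a *visit of $p$ of height $h$*. Let $\rho'$ extend $\rho$ by $x_{p,j}\mapsto S_j$ for $j\le h$. If $p$ has a label $(y,\delta)$ with $h+\delta\ge0$ and $y\in\mathrm{dom}\,\rho'$, then

$$(p,\rho)\,S_1\ldots S_h\ \to\ \rho'(y)\ (p1,\rho')\ldots(p(h+\delta),\rho').$$

Otherwise evaluation stops at this visit. For closed λ-terms $\vec R$, the *$\sigma$-run on $\vec R$* is the evaluation of $(\varepsilon,\emptyset)\,\vec R$.

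**Lemma 3.4.** Let $M$ be closed with skeleton $\sigma$. Then $M\vec R$ converges iff the $\sigma$-run on $\vec R$ ends in an abstraction or contains a visit of some $p$ of height less than $\mathrm{ord}_M(p)$.

*Proof.* Call a visit of the latter kind *low*. Read a $\sigma$-term back by replacing each closure $(p,\rho)$ by $M_p$, with the read-back of $\rho$ substituted. The initial term reads back to $M\vec R$.

Follow the $\sigma$-run up to its first low visit, if there is one. We maintain the invariant that $FV(M_p)\subseteq\mathrm{dom}\,\rho$ for every closure. An ordinary step preserves the invariant and reads back to a step. At a visit that is not low and whose label is not $\bot$, equation (1) shows that the rule applies, preserves the invariant, and reads back to zero or more steps.

If it reads back to zero steps, then $M_p$ already has the form $y\,\vec N$, and the closure at the head is replaced by its proper part $\rho(y)$. Consecutive visits of this kind decrease the nesting depth of the head closure. So only finitely many of them occur in a row.

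If a first low visit exists, it reads back to an instance of the convergent term $M_p\,x_{p,1}\ldots x_{p,h}$. Hence $M\vec R$ converges. If there is no low visit, three cases remain:

- The $\sigma$-run ends in an abstraction. Then $M\vec R$ converges.
- It stops at a position labelled $\bot$, with height $h\ge\mathrm{ord}_M(p)$. The read-back is an instance of the divergent term $M_p\,x_{p,1}\ldots x_{p,h}$.
- It is infinite. Then it reads back to an infinite run. ∎

### 3.3. Saturated Trees

**Definition 3.5.** The *saturated tree* $\mathrm{ST}(M)$ of a closed term $M$ is $\mathrm{sk}(M)$, with each position $p$ additionally labelled by

$$\mathrm{sat}_M(p)=\sup\{\mathrm{ord}_N(p)\mid N\text{ closed},\ N\approx_w M\}.$$

This is well defined by Lemma 3.2. The suprema are taken separately at each position, so it is not evident that they determine the class.

**Theorem 3.6.** $M\approx_w N$ iff $\mathrm{ST}(M)=\mathrm{ST}(N)$.

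*Proof.* The forward direction follows from Lemma 3.2 and the definition.

Conversely, let the saturated trees be equal, with skeleton $\sigma$, and let $M\vec R$ converge. We apply Lemma 3.4. If the $\sigma$-run on $\vec R$ ends in an abstraction, then $N\vec R$ converges. Otherwise the run visits some $p$ with a height

$$h<\mathrm{ord}_M(p)\le\mathrm{sat}_M(p)=\mathrm{sat}_N(p).$$

So some $N'\approx_w N$ has $\mathrm{ord}_{N'}(p)>h$. Its skeleton is $\sigma$, so the same visit shows that $N'\vec R$ converges. Hence $N\vec R$ converges. Symmetry and Theorem 2.4 finish the proof. ∎

Call a position *repeated* if it has the same head as one of its proper prefixes.

**Proposition 3.7.** Let $p$ be a position of $\mathrm{sk}(M)$. If $p$ is not repeated, then $\mathrm{sat}_M(p)=\mathrm{ord}_M(p)$. If $p$ is not labelled $\bot$, then $\mathrm{sat}_M(p)$ is finite.

*Proof.* We use induction on the length of $p$, and may assume $\mathrm{ord}_M(p)<\infty$. Let $p_0=\varepsilon,\ldots,p_m=p$ be the prefixes of $p$, with $p_{j+1}=p_ji_j$. For $j<m$ let $(y_j,\delta_j)$ be the label of $p_j$. By induction, $\mathrm{sat}_M(p_j)$ is finite.

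Choose $r$ at least as large as every $i_j$, and put $h_j=r+1-\delta_j$. Take $r$ so large that, for all $j<m$, we have $h_j>\mathrm{sat}_M(p_j)$ and $x_{p_j,h_j}$ is not the head of any of $p_0,\ldots,p_m$.

We define a number $h_m$, a substitution $\theta$ of closed terms, and the lists $\vec S_j=\theta(x_{p_j,1}),\ldots,\theta(x_{p_j,h_j})$, going from $j=m$ down to $0$.

- If $p$ is not repeated, put $h_m=\mathrm{ord}_M(p)$. Map the head of $p$, if it has one, to $\Omega$.
- If $p$ is repeated with label $(y,\delta)$, put $h_m=r+1-\delta$, where $r$ is also large enough that $h_m>\mathrm{ord}_M(p)$. Map $x_{p,h_m}$ to $\lambda v_1\ldots v_r.\Omega$.
- For $j<m$, map $x_{p_j,h_j}$ to $\lambda v_1\ldots v_r.\,v_{i_j}\,\vec S_{j+1}$.
- Map all other variables to $\Pi=\lambda v_1\ldots v_r\,c.\ c\,v_1\ldots v_r$.

In particular $\theta(y_j)=\Pi$ for $j<m$. For every $N\approx_w M$ and $j<m$, equation (1) gives

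$$\theta(N_{p_j})\,\vec S_j\ =_\beta\ \Pi\ \theta(N_{p_j1})\ldots\theta(N_{p_jr})\ \theta(x_{p_j,h_j})\ =_\beta\ \theta(N_{p_{j+1}})\,\vec S_{j+1}.$$

Hence $N\vec S_0=_\beta\theta(N_p\,x_{p,1}\ldots x_{p,h_m})$. For $N=M$ the right side diverges by construction. So it diverges for every $N\approx_w M$, which implies $\mathrm{ord}_N(p)\le h_m$. This proves both claims. ∎

In particular, on terms without repeated positions, $\approx_w$ is equality of Lévy–Longo trees.

**Example 3.8.** In $M=\lambda x.xx$, position 1 is repeated and has order 0. The equivalent term $\lambda x.x(\lambda w.xw)$ has order 1 there. The argument $\lambda u.u\,\Omega$ makes $M$ diverge and excludes larger orders. So $\mathrm{sat}_M(1)=1$.

## 4. The Translation into Normal Forms

We translate a closed term $F$ into two normal forms whose equivalence expresses the behaviour of all the terms $F\,\underline n$. The proof treats arbitrary contexts directly, so that it covers $\approx_t$ as well as $\approx_w$.

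### 4.1. Removing Redexes

Fix a variable $y$. For terms in which $y$ does not occur, define

$$x^\circ=x,\qquad(\lambda x.M)^\circ=\lambda x.M^\circ,\qquad(MN)^\circ=y\,M^\circ N^\circ.$$

Then $M^\circ[I/y]=_\beta M$. The only variable in function position in $M^\circ$ is $y$. So $M^\circ$ is a normal form, and it stays one when normal forms are substituted for its other free variables.

**Definition 4.1.** Let $z,k$ be further variables, and put

$$W=\lambda v\,m\,c.\ c\,(k\,m)\,(v\,v\,(\mathrm{succ}\ m)),\qquad E=(\lambda v.vv)\,W\,\underline0,\qquad G=(z\,E)^\circ.$$

For a closed term $F$ let $T=G[F^\circ/k]$, and

$$A_F=\lambda y\,z.\ G[\lambda m.\,y\,(y\,T)\,/\,k],\qquad B_F=\lambda y\,z.\ G[\lambda m.\,y\,(\lambda w.\,y\,T\,w)\,/\,k].$$

Both terms are closed normal forms. Since $k$ occurs once in $G$, the term $B_F$ reduces to $A_F$ by one η-step.

The term $E$ is the stream $k\,\underline0,k\,\underline1,\ldots$ It lets a context choose a number, but does not let it pass anything else as the first argument of $k$.

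**Lemma 4.2.**

1. For every $n$ there is a closed $Z_n$ with $Z_nE=_\beta k\,\underline n$.
2. If $Z$ is closed and $ZE$ is blocked, then $ZE=_\beta k\,\underline n\,\vec V$ for some $n$ and $\vec V$.

*Proof.* Put $N_0=\underline0$, $N_{j+1}=\mathrm{succ}\,N_j$ and $E_j=W\,W\,N_j$. Then

$$E\to E_0,\qquad E_j\to^2\lambda c.\ c\,(k\,N_j)\,E_{j+1}. \tag{2}$$

For (1), take $Z_n=\lambda e.\,e\,\mathbf f\ldots\mathbf f\,\mathbf t$ with $n$ copies of $\mathbf f$.

For (2), call the terms $E$, $E_j$ and $k\,N_j$ *cells*. A term is *good* if it is $\theta(U)$, where $k$ is not free in $U$ and $\theta$ maps each free variable of $U$ to a cell. The term $ZE$ is good.

Consider a good term $\theta(U)$. If $U$ has a step, the corresponding step of $\theta(U)$ gives a good term. If $U$ is an abstraction, the run converges. Otherwise a cell is at the head. If this cell is $E$ or $E_j$, then by (2) one or two steps lead to a good term. So the run can be blocked only at a term $k\,N_j\,\vec V$. ∎

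### 4.2. A Calculus with Marks

Fix $F$, and write $A,B$ for $A_F,B_F$. We evaluate $C[A]$ and $C[B]$ together, marking the places where they differ.

**Definition 4.3.** *Marked terms* are λ-terms extended by a constant $\diamond$ and by brackets $\langle X\rangle_i$ with an index $i\in\mathbb N$. Their steps are:

$$
\begin{array}{ll}
(\beta) & (\lambda x.X)\,Y\,\vec R\ \to\ X[Y/x]\,\vec R\\[2pt]
(\mathrm{open}) & \diamond\,P\,Z\,\vec R\ \to\ G[P/y,\ Z/z,\ \lambda m.P\langle X\rangle_i\,/k]\ \vec R,\quad\text{where } X=P\ T[P/y,Z/z]\\[2pt]
(\mathrm{mark}) & \langle X\rangle_i\,\vec R\ \to\ X\,\vec R
\end{array}
$$

In (open), the substitutions are simultaneous and $i$ is the number of the present step in the run. The *height* of each step is $|\vec R|$. A *root step* is a (β) or (open) step of height 0.

The erasure $|X|_A$ replaces $\diamond$ by $A$ and removes the brackets. The erasure $|X|_B$ replaces $\diamond$ by $B$ and, recursively, $\langle Y\rangle_i$ by $\lambda w.|Y|_B\,w$.

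Marked steps are stable under substitution and under appending arguments. Inspection of the rules gives the following correspondence.

- A (β) step is a step of the same height under both erasures.
- An (open) step of height $h$ is two steps, of heights $h+1$ and $h$, under both erasures.
- A (mark) step leaves the $A$-erasure unchanged. If its height is $h\ge1$, it is a step of height $h-1$ under the $B$-erasure. If its height is 0, the $B$-erasure is an abstraction.
- A marked run can end only in a variable-headed term, an abstraction, $\diamond$, or $\diamond P$. In the last three cases both erasures converge.

A (mark) step decreases the size of the term, so an infinite marked run has infinitely many other steps. We say that a marked term converges, diverges, is blocked or is mute if its $A$-erasure does so. Then $X$ diverges iff its marked run is infinite, and $X$ is mute iff that run has infinitely many root steps.

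The next lemma is the central point of the proof.

**Lemma 4.4.** Let $C$ be a closed context of the pure calculus. Suppose that the marked run of $C[\diamond]$ contains a (mark) step on $\langle X\rangle_i\,\vec R$, where $X$ diverges. Then this is the only (mark) step with index $i$. If moreover $|\vec R|\le1$, then one of the following holds:

- (a) $|X|_A=_\beta F\,\underline n$ for some $n$;
- (b) $|\vec R|=1$, and step $i$ or a later step is a root step.

*Proof.* Step $i$ is an (open) step on a closed term $\diamond\,P\,Z\,\vec S$, in which the index $i$ does not occur. Every bracket with index $i$ encloses the closed term $X=P\ T[P/y,Z/z]$. We follow the run after step $i$ in three phases. The steps of auxiliary runs are numbered like the corresponding steps of the main run.

*Phase 1.* Let $U=G[P/y,Z/z]\,\vec S$, in which $k$ is free. As long as the run of $U$ continues, the main run is its instance under $k\mapsto\lambda m.P\langle X\rangle_i$, and no (mark) step has index $i$. Such a step does occur, so $U$ neither diverges nor converges. Hence the run of $U$ is blocked at $k$. Since the main run continues, $k$ has at least one argument, and the next step is

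$$(\lambda m.P\langle X\rangle_i)\ N\ \vec S'\ \to\ P\,\langle X\rangle_i\ \vec S'. \tag{3}$$

*Phase 2.* Consider $P\,u$ for a fresh variable $u$. It does not converge, because its instance $X$ diverges. It does not diverge either: otherwise the main run would follow it forever, without a (mark) step of index $i$. So its run ends in a term $u\,\vec Q$. The main run therefore reaches

$$\langle X\rangle_i\ \vec Q[\langle X\rangle_i/u]\ \vec S',$$

where it makes its first (mark) step with index $i$.

*Phase 3.* From then on the main run is the infinite run of $X$ with fixed arguments appended. The index $i$ does not occur in $X$. So there is no further (mark) step with index $i$, and $|\vec R|=|\vec Q|+|\vec S'|$.

Now assume $|\vec R|\le1$. If $\vec Q$ is not empty, then $|\vec R|=1$ and $\vec S'$ is empty. So (3) is a root step, and (b) holds.

If $\vec Q$ is empty, then $|P|_A\,u\to^*u$. This run first reduces the closed term $|P|_A$ to an abstraction $\lambda u.P'$, and then $P'$ to $u$. Hence $|P|_A=_\beta I$. With $Z'=|Z|_A$ we obtain

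$$|X|_A=_\beta(Z'E)[F/k],\qquad |U|_A=_\beta Z'E\ |\vec S|_A.$$

The term $Z'E$ does not converge, since $X$ diverges. It does not diverge, since $U$ is blocked. By Lemma 4.2(2), $Z'E=_\beta k\,\underline n\,\vec V$ for some $n$ and $\vec V$.

We count the arguments of $k$ at the end of the run of $U$. By Lemma 2.2(2),

$$|\vec R|=|\vec S'|=|\vec V|+|\vec S|.$$

If $\vec V$ is empty, then (a) holds. Otherwise $|\vec R|=1$ and $\vec S$ is empty. Then step $i$ is a root step, and (b) holds. ∎

### 4.3. Correctness of the Translation

**Theorem 4.5.** For every closed term $F$:

1. $A_F\approx_w B_F$ iff $F\,\underline n$ converges for all $n$.
2. $A_F\approx_t B_F$ iff $F\,\underline n$ is mute for no $n$.

*Proof.* By Lemma 4.2(1), $T[I/y,Z_n/z]=_\beta F\,\underline n$, and therefore

$$A\,I\,Z_n=_\beta F\,\underline n,\qquad B\,I\,Z_n=_\beta\lambda w.\,F\,\underline n\,w.$$

The second term converges and is not mute. This proves both forward directions.

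For the converse directions, let $C$ be a closed context and consider the marked run of $C[\diamond]$. Its erasures start at $C[A]$ and $C[B]$.

*Case 1: some (mark) step has height 0.* Let the first such step be on $\langle X\rangle_i$. Then $C[B]$ converges, and $C[A]\to^*|X|_A$. By Lemma 4.4, the closed term $|X|_A$ converges or is convertible with some $F\,\underline n$. So $C[A]$ converges under the hypothesis of (1), and it is not mute under the hypothesis of (2).

*Case 2: no (mark) step has height 0.* Both erasures follow the whole marked run. So both converge or both diverge, which completes the proof of (1).

For (2), let both diverge. The root steps of $C[B]$ correspond to the root steps of the marked run together with its (mark) steps of height 1. So if $C[A]$ is mute, then so is $C[B]$.

Suppose that $C[A]$ is not mute. Choose $t$ such that no root step has a number greater than $t$. Assume for a contradiction that there are infinitely many (mark) steps of height 1.

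Each such step after $t$ acts on a term $\langle X\rangle_i\,R$ where $X$ diverges, since otherwise a root step would follow. By Lemma 4.4 these steps have distinct indices, so one of them has an index $i>t$. For this step alternative (b) is impossible. Thus $|X|_A=_\beta F\,\underline n$ for some $n$, and $X$ is not mute.

The rest of the main run is the run of $X$ with $R$ appended. Its (mark) steps of height 1 are the (mark) steps of height 0 in the run of $X$. That run has finitely many root steps. Take a (β) or (open) step after all of them. Its height is positive, so its result is an application. Every later step keeps the last argument of this application, and so has positive height. Hence only finitely many (mark) steps of height 1 remain in the main run, a contradiction.

So $C[B]$ is not mute. ∎

## 5. On Contextual Equivalence of Normal Forms

### 5.1. The Complexity of a Single η-Step

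**Lemma 5.1.** From a decision procedure for a relation $H\subseteq\mathbb N^2$ one can compute closed terms $F$ and $F'$ such that, for all $n$:

- $F\,\underline n$ converges iff $H(n,s)$ holds for some $s$;
- $F'\,\underline n$ is mute iff $H(n,s)$ holds for infinitely many $s$.

*Proof.* By λ-definability [Bar84] we can compute a closed $D$ such that $D\,\underline n\,\underline s$ is convertible with $\mathbf t$ if $H(n,s)$ holds, and with $\mathbf f$ otherwise. Put

$$V=\lambda v\,m\,c.\ D\,m\,c\ \big(\lambda x.\,v\,v\,m\,(\mathrm{succ}\ c)\,x\big)\ \big(v\,v\,m\,(\mathrm{succ}\ c)\big).$$

Let $L_s=V\,V\,\underline n\,N_s$, with $N_s$ as in Lemma 4.2. By Lemma 2.2, $L_s\to^+\lambda x.L_{s+1}\,x$ if $H(n,s)$ holds, and $L_s\to^+L_{s+1}$ otherwise.

So $F=\lambda m.\,V\,V\,m\,\underline0$ has the first property. The run of $L_0\,I$ passes through all the terms $L_s\,I$. Between $L_s\,I$ and $L_{s+1}\,I$ it makes one root step if $H(n,s)$ holds, and none otherwise. So $F'=\lambda m.\,V\,V\,m\,\underline0\,I$ has the second property. ∎

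**Main Theorem 5.2.** On closed β-normal forms, $\approx_w$ is $\Pi^0_2$-complete and $\approx_t$ is $\Pi^0_3$-complete. Both statements remain true for pairs of normal forms related by a single η-step.

*Proof.* Convergence is $\Sigma^0_1$ and muteness is $\Pi^0_2$. So Definition 2.3 gives the upper bounds, even for arbitrary closed terms.

Every $\Pi^0_2$ set has the form $\{e\mid\forall n\,\exists s\ H_e(n,s)\}$, with $H_e$ decidable uniformly in $e$. Every $\Pi^0_3$ set has the form

$$\{e\mid\text{for each $n$, only finitely many $s$ satisfy }H_e(n,s)\}$$

with such a family $H_e$ [Rog67, Ch. 14]. By Lemma 5.1 and Theorem 4.5, the maps $e\mapsto(A_F,B_F)$ and $e\mapsto(A_{F'},B_{F'})$ are many-one reductions to $\approx_w$ and $\approx_t$, respectively. ∎

**Corollary 5.3.** Let $\approx$ be $\approx_w$ or $\approx_t$, restricted to closed normal forms.

1. There is no map from normal forms to labelled trees such that $\approx$ is equality of the trees and the label, or absence, of each node is computable from the term and the position.
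2. The relation $\approx$ is not the intersection of a uniformly decidable sequence of relations.
3. There is no type assignment, with an enumerable set of types and decidable type checking for normal forms, such that $\approx$ means having the same types.
4. There is no sound and complete proof system for $\approx$ with an enumerable set of theorems.

*Proof.* In (1)–(3) the relation would be $\Pi^0_1$, and in (4) it would be $\Sigma^0_1$. A $\Pi^0_2$-hard set is neither. ∎

Item (2) excludes every normal form bisimilarity that is the intersection of its finite stages, provided these are uniformly decidable on normal forms. Item (1) applies in particular to saturated trees. For a normal form $M$, both $\mathrm{sk}(M)$ and $\mathrm{ord}_M$ are computable. So the obstacle lies in the labels $\mathrm{sat}_M(p)$ at repeated positions.

### 5.2. Transfer to Call-by-Need

Let $L_{\mathit{need}}$ be the call-by-need lambda calculus with letrec, without constructors or seq, and let $\sim_{\mathit{need}}$ be its contextual equivalence.

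**Theorem 5.4 ([SSM10]).** There is a computable translation $\tau$ from closed $L_{\mathit{need}}$-expressions to closed λ-terms that is the identity on letrec-free expressions and satisfies $s\sim_{\mathit{need}}t\iff\tau(s)\approx_w\tau(t)$.

Combining this with Theorem 3.6 and Main Theorem 5.2 gives:

**Corollary 5.5.** For closed expressions, $s\sim_{\mathit{need}}t$ iff $\mathrm{ST}(\tau(s))=\mathrm{ST}(\tau(t))$. The relation $\sim_{\mathit{need}}$ is $\Pi^0_2$-complete on closed letrec-free normal forms, and Corollary 5.3 holds for it. ∎

## 6. Conclusion

Contextual equivalence in the lazy lambda calculus, and in its call-by-need counterpart with letrec, is equality of saturated trees. These depart from Lévy–Longo trees only where a head variable repeats on a branch. No tree representation of this equivalence can be computed on normal forms.

For top normal forms we have proved the impossibility result and the exact complexity, but have not constructed canonical trees. Our proofs do not cover seq or call-by-value, where a context can evaluate an argument and then continue. We leave open whether equivalence of normal forms is decidable in the pure calculus with either of these features.

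## References

- [Abr90] S. Abramsky. The lazy lambda calculus. In *Research Topics in Functional Programming*, Addison-Wesley, 1990.
- [ALMV25] B. Accattoli, A. Lancelot, G. Manzonetto, G. Vanoni. Interaction equivalence. POPL 2025.
- [AM95] S. Abramsky, G. McCusker. Games and full abstraction for the lazy λ-calculus. LICS 1995.
- [AO93] S. Abramsky, C.-H. L. Ong. Full abstraction in the lazy lambda calculus. *Inf. Comput.* 105(2), 1993.
- [Bar84] H. P. Barendregt. *The Lambda Calculus: Its Syntax and Semantics.* North-Holland, 1984.
- [Ber96] A. Berarducci. Infinite λ-calculus and non-sensible models. In *Logic and Algebra*, Dekker, 1996.
- [BL96] G. Boudol, C. Laneve. The discriminating power of multiplicities in the λ-calculus. *Inf. Comput.* 126, 1996.
- [Böh68] C. Böhm. Alcune proprietà delle forme β-η-normali nel λ-K-calcolo. Pubblicazioni dell'IAC 696, 1968.
- [Cur98] P.-L. Curien. Abstract Böhm trees. *Math. Struct. Comput. Sci.* 8, 1998.
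- [DG01] M. Dezani-Ciancaglini, E. Giovannetti. From Böhm's theorem to observational equivalences: an informal account. *ENTCS* 50, 2001.
- [DSA14] U. Dal Lago, D. Sangiorgi, M. Alberti. On coinductive equivalences for higher-order probabilistic functional programs. POPL 2014.
- [DSV03] M. Dezani-Ciancaglini, P. Severi, F.-J. de Vries. Infinitary lambda calculus and discrimination of Berarducci trees. *Theor. Comput. Sci.* 298, 2003.
- [Hyl76] J. M. E. Hyland. A syntactic characterization of the equality in some models for the lambda calculus. *J. London Math. Soc.* 12, 1976.
- [KKSV97] R. Kennaway, J. W. Klop, R. Sleep, F.-J. de Vries. Infinitary lambda calculus. *Theor. Comput. Sci.* 175, 1997.
- [LMMV26] A. Lancelot, G. Manzonetto, G. McCusker, G. Vanoni. Interaction improvement. arXiv:2601.01638, 2026.
- [Loa01] R. Loader. Finitary PCF is not decidable. *Theor. Comput. Sci.* 266, 2001.
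- [Nak75] R. Nakajima. Infinite normal forms for the λ-calculus. LNCS 37, 1975.
- [Rog67] H. Rogers. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
- [San94] D. Sangiorgi. The lazy lambda calculus in a concurrency scenario. *Inf. Comput.* 111, 1994.
- [SSM10] M. Schmidt-Schauß, D. Sabel, E. Machkasova. Simulation in the call-by-need lambda-calculus with letrec. RTA 2010.
- [SSM15] M. Schmidt-Schauß, D. Sabel, E. Machkasova. Simulation in the call-by-need lambda-calculus with letrec, case, constructors, and seq. *Log. Methods Comput. Sci.* 11(1:7), 2015.
- [TLCA] TLCA List of Open Problems, Problem 18: Find trees representing contextual equivalences (M. Dezani-Ciancaglini).
- [Wad76] C. P. Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. *SIAM J. Comput.* 5, 1976.
- [XS26] M. Xiao, Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
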